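# Kähler Cohomological Field Theories on Singular Quotients

Claude

*Autonomous unpublished manuscript*

We evaluate the partition function of the equivariant $N_c=(2,2)$ cohomological field theory exactly, at finite coupling and with no regularity assumption on the symplectic quotient. As consequences we prove the Moore–Nekrasov–Shatashvili formula for the four-dimensional supersymmetric Yang–Mills matrix integral of every semisimple group, and Pestun's conjectures for the orthogonal and symplectic series.

## 1. Introduction

Cohomological field theory began with Witten's twisted gauge theory [1], and was soon recognized as an integral representation of Euler classes [2]. Park [3] organized the theories with Kähler structure as supersymmetric sigma models in zero dimensions. His equivariant $N_c=(2,2)$ model is attached to a Kähler manifold $X$ with a group $G$ and a moment map $\mu$, into which we absorb the Fayet–Iliopoulos parameter. When $G$ acts freely on $\mu^{-1}(0)$, he obtains from the fixed point principle
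$$Z=\chi(\mathcal M),\qquad \mathcal M=\mu^{-1}(0)/G. \tag{1.1}$$
No formula is given for singular quotients.

The difficulty is that the gauge multiplet contains four $\mathfrak g$-valued scalars, which can run to infinity along commuting directions. Supersymmetric deformations then produce surface terms.

The extreme case is $X=\mathrm{pt}$, where $Z$ is the $D=4$ supersymmetric Yang–Mills matrix integral. It is known to converge [4], and was computed directly for $SU(2)$ [5]. Moore, Nekrasov and Shatashvili [6] reduced it to a contour integral by a mass deformation, of the kind also used in [3], and found $1/N^2$ for $SU(N)$. Their argument needs a postulated contour rule, and Austing's attempt at a proof stopped at that rule [7].

The rule has been tested numerically [8] and evaluated by computer for many groups [8, 9]. Hwang and Yi recovered the same numbers by localization and related them to Weyl group sums [10]. Pestun [9] conjectured formulas for the series $B$, $C$, $D$, and listed their proof and a rigorous derivation of the contour integral as open problems. We know of no later proof of either. At finite coupling, error functions have been found by physical arguments in gauged quantum mechanics [11] and in the quantum mechanics of several dyons [12].

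In this paper we compute the surface terms and obtain $Z$ in closed form. Let $G$ be compact and connected, with an invariant inner product on $\mathfrak g$, maximal torus $T$, Weyl group $W$ and weight lattice $\Lambda\subset\mathfrak t$. Let $X$ be the product of a compact Kähler Hamiltonian $G$-manifold and a unitary representation $E$ whose weights lie in an open half-space. Either factor may be a point.

Choose $p\in\mathfrak t$ positive on the weights of $E$ and orthogonal to no nonzero vector of $\Lambda$. Let $\Phi^+$ be the set of roots positive on $p$. To each component $P$ of $X^T$ we attach a list $\Delta_P$ of vectors with signs:

- each weight $w$ of the normal bundle, counted with multiplicity, gives the vector $\epsilon w$ with sign $\epsilon=\operatorname{sgn}w(p)$;
- each $\alpha\in\Phi^+$ gives the vector $\alpha$ with sign $-1$.

For a sublist $B$ that is a basis of $\mathfrak t$, let $C_B$ be the cone it spans, $\epsilon_B$ the product of its signs, and $\det B$ its determinant in a basis of $\Lambda$. Let $\gamma$ be the standard Gaussian probability measure on $\mathfrak t$.

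**Theorem.** *The partition function (2.5) converges absolutely, and*
$$Z=\frac1{|W|}\sum_P\chi(P)\sum_{B\subset\Delta_P}\frac{\epsilon_B}{|\det B|}\;\gamma\big(\mu(P)+C_B\big). \tag{1.2}$$

For regular quotients, (1.1) is the large-volume limit of (1.2), and in general it holds only in that limit. For $X=\mathrm{pt}$ we obtain the Yang–Mills integral of every semisimple group as a finite sum of solid angles. Invariant holomorphic potentials are constant on our targets. Models with such a potential, and the matrix integrals with $D=6,10$, are not treated.

Our method is to couple the model to a flag manifold of variable size. A small flag manifold multiplies $Z$ by $|W|$, and a large one makes the integral vanish. The derivative with respect to the size is a surface term, which we express through models of lower rank.

Several ingredients have antecedents. Adjoining a coadjoint orbit, polarizing weights and crossing walls are standard in symplectic geometry [13, 14]. Our estimate at infinity is a rigorous counterpart of the one-loop power counting of [15]. The framing used in Sect. 5.3 is borrowed from Donaldson–Thomas theory [16].

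## 2. The Equivariant Model

### 2.1 Basic Structures

Put $d=\dim G$, $r=\dim T$ and $n=\dim_{\mathbb C}X$. We write $g,J,\mathcal R$ for the metric, complex structure and curvature of $X$, and $V_\xi$ for the vector field of $\xi\in\mathfrak g$. Our convention is $\operatorname{grad}\langle\mu,\xi\rangle=-JV_\xi$. On a line of weight $w$ this means $V_\xi=w(\xi)Jz$ and $\mu=\frac12w|z|^2$. Equivariance gives
$$\langle\mu,[\xi,\xi']\rangle=g(V_\xi,JV_{\xi'}). \tag{2.1}$$

The gauge multiplet consists of $\mathfrak g$-valued bosons $A_1,\dots,A_4,D$ and fermions $\eta,\kappa,\lambda_1,\lambda_2$. We set $\sigma=A_1+iA_2$ and $\phi=A_3+iA_4$. The chiral multiplet consists of $x\in X$, tangent fermions $\psi,\rho$, and a tangent boson $H$.

We need only one supercharge, corresponding to $s_++\bar s_+$ in [3]. Acting covariantly on tangent vectors, and with $k=1,2$, it is
$$\begin{gathered}
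QA_k=\lambda_k,\quad Q\lambda_k=[\phi,A_k],\quad Q\kappa=D,\quad QD=[\phi,\kappa],\\
QA_3=i\eta,\quad QA_4=-\eta,\quad Q\eta=-[A_3,A_4],\\
Qx=\psi,\quad Q\psi=V_\phi,\quad Q\rho=H,\quad QH=\nabla_\rho V_\phi+\tfrac12\mathcal R(\psi,\psi)\rho .
\end{gathered}$$
Its square is the gauge transformation by $\phi$. In coordinates, with $H$ replaced by the noncovariant variation of $\rho$, no field occurs in its own variation. Hence $Q$ preserves the measure.

### 2.2 The Action Functional

Up to the normalization of fields, the action of [3] is $S=S_G+S_X=Q\Psi_G+Q\Psi_X$, where
$$\begin{aligned}
\Psi_G&=\langle\kappa,\tfrac12D-i[A_1,A_2]\rangle+\tfrac12\textstyle\sum_k\langle\lambda_k,[\bar\phi,A_k]\rangle-\tfrac12\langle\eta,[A_3,A_4]\rangle,\\
\Psi_X&=i\langle\kappa,\mu\rangle+g(\rho,\tfrac12H+i\tau)+\tfrac12g(\psi,V_{\bar\phi}),\qquad \tau=V_{A_1}+JV_{A_2}.
\end{aligned}$$
We always integrate over $D$ and $H$ first. The cross terms cancel by (2.1), leaving the exponent $-U+F_G+F_X$ with
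$$U=\tfrac12\sum_{m<m'}|[A_m,A_{m'}]|^2+\tfrac12\sum_m|V_{A_m}|^2+\tfrac12|\mu|^2, \tag{2.2}$$
$$F_G=\tfrac12\langle\Theta^-,[\mathbf A,\Theta^+]\rangle,\qquad
\mathbf A=\begin{pmatrix}\phi&-i\bar\sigma\\-i\sigma&\bar\phi\end{pmatrix},\qquad
\Theta^\pm=(\eta\pm i\kappa,\ \lambda_1\pm i\lambda_2), \tag{2.3}$$
$$\begin{aligned}
F_X={}&\tfrac12g(\rho,\nabla_\rho V_\phi)+\tfrac12g(\psi,\nabla_\psi V_{\bar\phi})+ig(\rho,\nabla_\psi\tau)+\tfrac14g(\rho,\mathcal R(\psi,\psi)\rho)\\
&+ig(\rho,V_{\lambda_1}+JV_{\lambda_2})+ig(\psi,V_\eta+JV_\kappa).
\end{aligned} \tag{2.4}$$
We call the last two terms the Yukawa terms.

We normalize $\int\eta\kappa\lambda_1\lambda_2=1$ in each orthonormal direction of $\mathfrak g$, and $\int\rho^1\rho^2\psi^1\psi^2=1$ in each complex tangent direction. The partition function is
$$Z=\frac{(2\pi)^{-3d/2-n}}{\operatorname{vol}G}\int_{\mathfrak g^4\times X}dA\,dx\;e^{-U}\int_{\rm fermions}e^{F_G+F_X}. \tag{2.5}$$
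For trivial $G$ it equals $\chi(X)$, by the Gauss–Bonnet–Chern theorem.

Multiplying $S_X$ by $s>0$ amounts to replacing $(g,\mu)$ by $(sg,s\mu)$. If we keep the unscaled volume and frames, the factor $(2\pi)^{-n}$ becomes $(2\pi s)^{-n}$.

### 2.3 A Toy Model

The surface terms will reduce to three elementary integrals. Fix a unit vector $\hat\xi\in\mathfrak t$, and an abelian background $A=\hat\xi u$, $u\in\mathbb R^4\setminus0$, with fermions $\hat\xi\,\Theta^\pm$. Let $\mathbf u$ be the matrix (2.3) built from $u$, so that $\mathbf u\mathbf u^\dagger=\det\mathbf u=|u|^2$.

*A massive chiral multiplet.* Take $X=\mathbb C$ with $V_{\hat\xi}=qJz$ and $q\ne0$. With $\Xi^\pm=(\psi^1\pm i\psi^2,\rho^1\pm i\rho^2)$, its exponent without the moment map is
$$-\tfrac12q^2|u|^2|z|^2+\tfrac{iq}2\,\Xi^-\mathbf u^\dagger\Xi^+-\tfrac q2\big(z\,\Xi^-\Theta^++\bar z\,\Theta^-\Xi^+\big). \tag{2.6}$$
Integration over $\Xi^\pm$ gives the factor $q^2|u|^2\exp\big(iq|z|^2\Theta^-\mathbf u\Theta^+/2|u|^2\big)$. Integration with $d^2z/2\pi$ then gives
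$$f_q=1+\frac iq\,\frac{\Theta^-\mathbf u\Theta^+}{|u|^4}+O(\Theta^4). \tag{2.7}$$

*The massive gauge multiplets.* Let $\mathfrak n$ be the image of $\operatorname{ad}\hat\xi$, of even dimension $\nu$, and let $\mathsf q=\operatorname{ad}\hat\xi|_{\mathfrak n}$. Consider fluctuations $b\in\mathfrak n\otimes u^\perp$ and $\Theta_{\mathfrak n}^\pm$. To second order in them the exponent is
$$-\tfrac12|u|^2|\mathsf qb|^2+\tfrac12\langle\Theta_{\mathfrak n}^-,\mathbf u\,\mathsf q\,\Theta_{\mathfrak n}^+\rangle-\tfrac12\langle\Theta^-_{\mathfrak n},\mathsf q\mathbf b\rangle\Theta^++\tfrac12\Theta^-\langle\mathsf q\mathbf b,\Theta^+_{\mathfrak n}\rangle. \tag{2.8}$$
The fermions give $|u|^{2\nu}(\det\mathsf q)^2$, and the bosons give $(2\pi)^{3\nu/2}|u|^{-3\nu}|\det\mathsf q|^{-3}$. The induced bilinear in $\Theta$ has coefficients linear in $\langle\mathsf qb_m,b_{m'}\rangle$. These have Gaussian mean zero because $\mathsf q$ is skew. After including the Jacobian $|u|^\nu|\det\mathsf q|$ of the gauge orbit, the total is
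$$(2\pi)^{3\nu/2}\big(1+O(\Theta^4)\big). \tag{2.9}$$

*The surface integral.* Let $h$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We have $u\cdot Qu=u_1\lambda_1+u_2\lambda_2+i\phi\eta$. Modulo $\kappa$,
$$\Theta^-\mathbf u\Theta^+\equiv2i\bar\phi\lambda_1\lambda_2+2\eta(u_1\lambda_2-u_2\lambda_1).$$
Hence $(u\cdot Qu)\,\kappa\,\Theta^-\mathbf u\Theta^+=-2|u|^2\eta\kappa\lambda_1\lambda_2$, and
$$\int d^4u\,d\Theta\;Qh(|u|)\;i\kappa\prod_jf_{q_j}=\sum_j\frac2{q_j}\int d^4u\,\frac{h'(|u|)}{|u|^3}=-4\pi^2\sum_j\frac1{q_j}. \tag{2.10}$$
The terms $O(\Theta^4)$ do not contribute.

## 3. The Path Integral along the Flat Directions

In this section the target is a product $Y=\prod Y_f$ of compact and linear factors, and the action is $S_G+\sum s_fS_{Y_f}$. Let $\mathcal P(A,y)$ be the absolute value of the fermionic integral, multiplied by $\prod s_f^{-\dim_{\mathbb C}Y_f}$.

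We work on $\Omega_K=\{U\le K^2\}$ with $K\ge1$. The notation $a\lesssim b$ means $a\le CK^Cb$, with $C$ independent of $K$, the $s_f$ and the fields. We assume that the $s_f$ and the linear coordinates are $\lesssim1$ on $\Omega_K$. This will be checked in each application.

### 3.1 Almost Commuting Matrices

Decompose $\mathfrak g=\mathfrak t\oplus\bigoplus_{\alpha>0}\mathfrak g_\alpha$ into $\mathfrak t$ and real root planes. For $a\in\mathfrak t^4$ we have $\alpha(a)\in\mathbb R^4$. Put
$$m_\alpha=1+|\alpha(a)|,\qquad\|b\|_a=|b_{\mathfrak t}|+\sum_{\alpha>0}m_\alpha|b_\alpha|,\qquad N_a=\{a+b:\|b\|_a\le CK\}.$$

**Lemma 1.** *For large $C$, the sets $G\cdot N_a$, with $a$ in a fixed lattice of $\mathfrak t^4$, cover all $A$ occurring in $\Omega_K$. Moreover $\operatorname{vol}(G\cdot N_a)\lesssim\prod_{\alpha>0}m_\alpha^{-4}$.*

*Proof.* Let $\delta=\max|[A_m,A_{m'}]|$. Conjugate $A$ to $a+b$, with $a\in\mathfrak t^4$, $b\perp\mathfrak t^4$ and $|b|$ minimal. Stationarity gives $\sum_m\alpha(a_m)b_{m,\alpha}=0$. The $\mathfrak g_\alpha$-components of the commutators then give
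$$|\alpha(a)|\,|b_\alpha|\le C(\delta+|b|^2). \tag{3.1}$$

We claim that $|b|^2\le C\delta$. Otherwise, by homogeneity, there is a sequence with $|b|=1$ and $\delta\to0$. We may assume that each $\alpha(a)$ converges or tends to infinity. Let $\mathfrak z$ be the common kernel of the convergent roots, and $L$ its centralizer. The roots of $L$ are exactly the convergent ones.

By (3.1), $b_\alpha\to0$ for all other roots. So a subsequence of $A-a_{\mathfrak z}$ converges to a commuting quadruple in $\mathfrak l$. Some element of $L$ conjugates this quadruple into $\mathfrak t^4$, and it fixes $a_{\mathfrak z}$. Applied to the sequence it makes $|b|\to0$, contradicting minimality.

Thus $m_\alpha|b_\alpha|\le CK$ on $\Omega_K$. Moving $a$ to the nearest lattice point proves the covering statement.

Since $m_{\alpha\pm\beta}\le m_\alpha m_\beta$, the Lie bracket is bounded in $\|\cdot\|_a$, uniformly in $a$. Consider the elements $e^\xi$ with $|\xi_{\mathfrak t}|\le c$ and $|\xi_\alpha|\le c\,m_\alpha^{-2}$. They have Haar measure at least $c'\prod m_\alpha^{-4}$ and satisfy $\|[\xi,a]\|_a\le C$. They therefore map $N_a$ into a set $N_a'$ of the same form with a larger constant. Integrating the indicator of $\operatorname{Ad}_gA\in N_a'$ over $g$ and $A$ gives
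$$c'\prod m_\alpha^{-4}\cdot\operatorname{vol}(G\cdot N_a)\le\operatorname{vol}G\cdot\operatorname{vol}N_a'\lesssim\prod m_\alpha^{-8}.\qquad\square$$

### 3.2 The Fermionic Integral

**Lemma 2.** *There is a finite set $\Delta$ of rational linear forms on $\mathfrak t$ such that, for $A\in N_a$,*
$$\int_{y:\,(A,y)\in\Omega_K}\mathcal P\,dy\lesssim\varpi(a)\prod_{\alpha>0}m_\alpha^4,\qquad
\varpi(a)=\sum_{\text{bases }B\subset\Delta}\ \prod_{\beta\in B}(1+|\beta(a)|)^{-6}.$$
*If the $s_f$ stay in a compact subset of $(0,\infty)$, inserting two fermions multiplies the bound by at most $(1+|a|)^3$.*

*Proof.* We first choose charts. At a point $y_0$ of a compact factor, let $\mathfrak t_0$ be the stabilizer algebra in $\mathfrak t$, and $\mathfrak t_1$ a rational complement. Split the tangent space into complex lines with $\mathfrak t_0$-weights $w_j$, extended by zero on $\mathfrak t_1$.

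Use coordinates $e^\theta\exp_{y_0}z$, with $\theta\in\mathfrak t_1$ and $z$ normal to the $T$-orbit. Transport a unitary frame radially and then by $e^\theta$. The torus acts on this frame by constant matrices, so for $\xi\in\mathfrak t$
$$|V_\xi|\asymp|\xi_{\mathfrak t_1}|+\sum_j|w_j(\xi)||z_j|,\qquad\nabla V_\xi=\operatorname{diag}(w_j(\xi)J)+O(|V_\xi|). \tag{3.2}$$
Finitely many such charts suffice, and a linear factor is a single chart. Let $\Delta$ consist of the roots, the nonzero $w_j$, and rational coordinates on each $\mathfrak t_1$, extended by zero on $\mathfrak t_0$.

Fix a chart in each factor and put $\ell=\max(1,s_f^{-1/2})$ for that factor. Give each of its forms $\beta$ the mass $m_\beta=\ell+|\beta(a)|$, and write $m_j=\ell+|w_j(a)|$. On $\Omega_K$ we have $|V_a|\lesssim\ell$. By (3.2), $|z_j|\lesssim\ell/m_j$, and the coordinate forms of $\mathfrak t_1$ have mass $\lesssim\ell$.

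Suppose that the roots and the forms of these charts do not span $\mathfrak t^*$. Then some central direction acts trivially there. Its four fermions are absent from the exponent, so the integral vanishes even with two insertions.

Otherwise choose among them a basis $\beta_1,\dots,\beta_r$ with minimal product of masses. Let $M_i$ be its masses and $e_i$ the dual basis. Exchanging $\beta_i$ for $\beta$ shows that
$$\beta(e_i)\ne0\ \Longrightarrow\ m_\beta\ge M_i. \tag{3.3}$$

Write each fermion as a scale times a new variable. The scale is $m_\alpha^{-1/2}$ for gauge fermions in $\mathfrak g_\alpha$, $M_i^{3/2}$ for gauge fermions along $e_i$, and $\ell m_j^{-1/2}$ for $\psi,\rho$ in the $j$-th line. We check that all coefficients of the exponent become $\lesssim1$.

In $F_G$, the background $a$ gives coefficients $|\alpha(a)|/m_\alpha$. The part $b$ couples two root planes with bounded coefficients. It couples $e_i$ to $\mathfrak g_\alpha$ with coefficient $\lesssim|\alpha(e_i)|(M_i/m_\alpha)^{3/2}$, which is bounded by (3.3).

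The terms (2.4) carry the factor $s_f\lesssim\ell^{-2}$. We have $m_j\ge\ell$, and $\nabla V_A$ differs from $\operatorname{diag}(w_j(a)J)$ by $\lesssim\ell$. This bounds the terms in $\psi,\rho$ alone, and the Yukawa terms with root fermions.

There remain the Yukawa coefficients $\ell^{-1}m_j^{-1/2}M_i^{3/2}|V^j_{e_i}|$, where $V^j$ is the $j$-th component. If $e_i\notin\mathfrak t_0$, then (3.3) gives $M_i\lesssim\ell$, which suffices. If $e_i\in\mathfrak t_0$, then $V_{e_i}$ vanishes where all $z_k$ with $w_k(e_i)\ne0$ vanish. These coordinates are $\lesssim\min(1,\ell/M_i)$, and there are two cases.

1. If $w_j(e_i)\ne0$, then $m_j\ge M_i$ and $|V^j_{e_i}|\lesssim\ell/M_i$.
2. If $w_j(e_i)=0$, then $V^j_{e_i}$ is invariant under the flow of $e_i$. It has no term linear in those coordinates, so $|V^j_{e_i}|\lesssim\min(1,\ell/M_i)^2\le(\ell/M_i)^{3/2}$.

In both cases the coefficient is bounded.

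The fermionic integral is therefore bounded by the Jacobian $\prod m_\alpha^4\prod M_i^{-6}\prod_j\ell^{-4}m_j^2$. The last product is cancelled by the volume $\prod_j(\ell/m_j)^2$ available to $y$, together with the normalization $\prod_j\ell^2$. For the statement on insertions, note that every scale is then $\lesssim(1+|a|)^{3/2}$. $\square$

### 3.3 Convergence

By the two lemmas, the part of $\Omega_K$ over $G\cdot N_a$ contributes $\lesssim\varpi(a)$ to $\int\mathcal P$. The function $(1+|v|)^{-6}$ is integrable on $\mathbb R^4$, with tail $O(R^{-2})$ outside radius $R$. We sum over the lattice and over the shells $\Omega_K\setminus\Omega_{K-1}$, where $e^{-U}$ dominates all powers of $K$. This gives absolute convergence, and
$$\int_{|A|\ge R}\mathcal P\,e^{-U}\le CR^{-2}, \tag{3.4}$$
uniformly for bounded $s_f$, however small.

For $Y=X$ our assumption holds because $\langle\mu,p\rangle\ge c|z|^2-C$, where $z\in E$. This proves the first assertion of the Theorem.

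## 4. Deformation by a Flag Manifold

Let $\mathcal O$ be the adjoint orbit of $p$. We give it the invariant Kähler structure whose moment map is the inclusion $o\mapsto o$. Its tangent weights at $p$ are $-\alpha$ for $\alpha\in\Phi^+$. Let $Z(s)$ be the partition function of $Y=X\times\mathcal O$ with action $S_G+S_X+sS_{\mathcal O}$.

### 4.1 The Two Limits

Let $r\ge1$. For $o=\operatorname{Ad}_gp$ we have
$$\langle\mu(x)+so,o\rangle=\langle\mu(g^{-1}x),p\rangle+s|p|^2\ge c|z|^2+s|p|^2-C.$$
Hence $|z|^2+s\le CK$ on $\Omega_K$, and Sect. 3 applies. Only shells with $K\ge s/C$ occur, so $Z(s)\to0$ as $s\to\infty$.

For $s\to0$, the bound (3.4) and the uniform decay in $K$ allow us to work on a compact set. Give the fermions of $\mathcal O$ the scale $s^{-1/4}$. The Jacobian cancels $s^{-\dim_{\mathbb C}\mathcal O}$, and only the curvature term of $sS_{\mathcal O}$ survives. Its integral is $\chi(\mathcal O)=|W|$. Thus
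$$\lim_{s\to0}Z(s)=|W|\,Z,\qquad\lim_{s\to\infty}Z(s)=0. \tag{4.1}$$

### 4.2 The Surface Term

Insert $h_R=h(|A|/R)$ in the path integral. After integration over $D$ and $H$, all integrands decay rapidly in $E$, so we may integrate $Q$ by parts:
$$\frac d{ds}\int h_R\,e^{-S}=-\int h_R\,(Q\Psi_{\mathcal O})\,e^{-S}=\int(Qh_R)\,\Psi_{\mathcal O}\,e^{-S}. \tag{4.2}$$
We compute the limit $R\to\infty$ for $s$ in a compact subset of $(0,\infty)$.

*Reduction to tubes.* Take a finite $W$-invariant set of rational lines in $\mathfrak t$ containing the kernel of every rank $r-1$ subset of $\Delta$ or of a $\Delta_P$. Represent each line by a primitive vector $\xi$ of the lattice dual to $\Lambda$. Put $\hat\xi=\xi/|\xi|$ and $\Sigma_\xi=G\cdot(\xi\otimes\mathbb R^4)$.

After integration over $H$, both $Qh_R$ and $\Psi_{\mathcal O}$ are linear in the fermions. Their coefficients are $\lesssim R^{-1}$ and $\lesssim1$ respectively. By Lemmas 1 and 2, the contribution of $\Omega_K$ to (4.2) is
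$$\lesssim R^2\sum_{|a|\ge R-CK}\varpi(a)\lesssim1.$$
So (4.2) is bounded uniformly in $R$, and large $K$ contributes uniformly little.

Now fix $K$, and suppose that $A$ is at distance more than $\omega$ from every $\Sigma_\xi$. In every basis $B\subset\Delta$, one form then has $|\beta(a)|\ge c(R-CK)$, and a second has $|\beta(a)|\ge c(\omega-CK)$. This region contributes $\lesssim(\omega-CK)^{-2}$.

We may therefore insert continuous cutoffs restricting the integral to $\Omega_K$ and to tubes of width $\omega$ around the $\Sigma_\xi$. We let $R$, then $\omega$, then $K$ tend to infinity. For large $R$, distinct tubes are disjoint on the support of $Qh_R$.

*The limit in a tube.* Let $L$ be the centralizer of $\xi$ and $L'=L/\exp\mathbb R\xi$. Decompose $\mathfrak g=\mathbb R\xi\oplus\mathfrak l'\oplus\mathfrak n$ orthogonally. Normal coordinates on the tube are
$$A=\operatorname{Ad}_g\big(R\,\hat\xi u+A'+R^{-1}b\big),\qquad A'\in\mathfrak l'^{\,4},\quad b\in\mathfrak n\otimes u^\perp .$$
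We set $g=1$, at the cost of the factor $\operatorname{vol}(G/L)\,(R|u|)^\nu|\det\mathsf q|\,(1+O(R^{-1}))$.

On $\Omega_K$ the commutators bound $b$, and the terms $|V_{A_m}|^2$ keep $y$ within $O(R^{-1})$ of the fixed set $Y^\xi$. Write $y=\exp_{y'}(z/R)$ with $y'\in Y^\xi$ and $z$ normal, and use frames parallel along normal geodesics. All bosonic variables now lie in a fixed compact set. Give the gauge fermions along $\xi$ the scale $R^{3/2}$. Give those in $\mathfrak n$, and the normal components of $\psi,\rho$, the scale $R^{-1/2}$.

For a Killing field, $\nabla\nabla V_\xi$ is a contraction of the curvature with $V_\xi$. Therefore
$$V_\xi(y)=R^{-1}\nabla_zV_\xi(y')+O(R^{-2}),\qquad\nabla V_\xi(y)=\nabla V_\xi(y')+O(R^{-2}).$$
These errors are multiplied by at most $R^{3/2}$ in the exponent, so they disappear. The operator $\nabla V_{\hat\xi}(y')$ vanishes on $TY^\xi$ and has nonzero charges $q_j$ on the normal space. Also $Y^\xi$ is totally geodesic, $V_{A'}$ is tangent to it, and the moment map sends it into $\mathfrak l$.

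It follows that the exponent converges uniformly to the sum of four parts:

1. the exponent of the model with group $L'$ and target $Y^\xi$;
2. the locally constant term $-\frac12\langle\mu+so,\hat\xi\rangle^2$;
3. one exponent (2.6) for each $q_j$, after absorbing $s$ in the normal fields of $\mathcal O$;
4. the exponent (2.8).

Every other term of (2.2)–(2.4) carries a negative power of $R$. The insertion becomes
$$(Qh_R)\Psi_{\mathcal O}=R^2\big(Qh(|u|)\,i\kappa\,\langle o,\hat\xi\rangle+o(1)\big).$$

The powers of $R$ cancel. The multiplet along $\xi$, with the insertion, gives $R^{4-6+2}$. Each root plane in $\mathfrak n$ gives $R^{2-6+4}$, and each normal line gives $R^{-2+2}$. The limiting integrand is absolutely integrable, by Sect. 3 applied to $L'$. We may thus remove the cutoffs and use (2.7), (2.9) and (2.10). Since $\operatorname{vol}L=2\pi|\xi|\operatorname{vol}L'$, the numerical factor is
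$$\frac{(2\pi)^{-3/2}}{2\pi|\xi|}\Big(-4\pi^2\sum_j\frac1{q_j}\Big)=-\frac1{\sqrt{2\pi}}\sum_j\frac1{|\xi|q_j}.$$

*The sum over tubes.* The components of $\mathcal O^\xi$ are the orbits $L\cdot wp$ with $w\in W_L\backslash W$. Conjugation by $w^{-1}$ moves such a component to the one through $p$, while $w^{-1}\xi$ runs once through $W\xi$. Our coordinates cover the tube twice if $-\xi\in W\xi$, and once otherwise. In both cases each line is counted once, together with the component through $p$.

Let $\gamma_1(t)=e^{-t^2/2}/\sqrt{2\pi}$. Integrating (4.2) in $s$ and using dominated convergence, we obtain the following equation in integrated form:
$$\frac{dZ(s)}{ds}=-\sum_\xi\sum_{X'\subset X^\xi}\langle p,\hat\xi\rangle\;\gamma_1\big(\langle\mu(X')+sp,\hat\xi\rangle\big)\;c(\xi,X')\;Z_{L',X'}(s), \tag{4.3}$$
$$c(\xi,X')=\sum_{w\text{ normal to }X'}\frac1{w(\xi)}-\sum_{\alpha\in\Phi^+,\ \alpha(\xi)\ne0}\frac1{\alpha(\xi)}.$$
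Here $X'$ runs over the components of $X^\xi$. The function $Z_{L',X'}(s)$ is $Z(s)$ for the group $L'$, the target $X'$, and the projections of $\mu$ and $p$ to $\mathfrak l'$. These data again satisfy our hypotheses, with weight lattice $\Lambda\cap\xi^\perp$.

### 4.3 The Partition Function

We show by induction on $r$ that $Z(s)$ equals
$$Z^*(s)=\sum_P\chi(P)\sum_{B\subset\Delta_P}\frac{\epsilon_B}{|\det B|}\,\gamma\big(\mu(P)+sp+C_B\big).$$
For $r=0$ this is the Gauss–Bonnet–Chern theorem.

For $r\ge1$, the derivative of $\gamma(\mu(P)+sp+C_B)$ is a sum of fluxes through the facets. Let $\xi^\perp$ be the span of $B\setminus\beta$. The corresponding facet contributes
$$-\operatorname{sgn}\beta(\xi)\,\langle p,\hat\xi\rangle\,\gamma_1\big(\langle\mu(P)+sp,\hat\xi\rangle\big)$$
times the Gaussian measure of its projection to $\xi^\perp$.

We have $|\det B|=|\beta(\xi)|\,|\det(B\setminus\beta)|$, with the last determinant taken in $\Lambda\cap\xi^\perp$. For $P\subset X'$ we also have
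$$\sum_{\beta\in\Delta_P,\ \beta(\xi)\ne0}\frac{\epsilon_\beta}{\beta(\xi)}=c(\xi,X'),$$
and $\Delta_P\cap\xi^\perp$ is the list attached to $P$ in the model $(L',X')$. Hence $Z^*$ satisfies (4.3), with $Z^*_{L',X'}$ on the right.

By induction $Z(s)-Z^*(s)$ is constant. All the cones lie in the half-space $\langle\,\cdot\,,p\rangle\ge0$, so $Z^*(s)\to0$ as $s\to\infty$. By (4.1) the constant is zero. Letting $s\to0$ gives (1.2), and the Theorem is proved. $\square$

## 5. Specializations

### 5.1 Recovering the Euler Characteristic

Replace $S_X$ by $tS_X$ and call the result $Z_t$. Within a ball of radius $ct$, the set $t\mu(P)+C_B$ agrees with a fixed cone, possibly empty. Hence (1.2) gives $Z_t=Z_\infty+O(e^{-c't^2})$.

Suppose that $0$ is a regular value of $\mu$. The region $|\mu|\ge\delta$ involves only shells with $K\ge ct$, and is negligible by Sect. 3. For small $\delta$, the Gram matrix $\Gamma$ of $\xi\mapsto V_\xi$ is uniformly positive on $|\mu|<\delta$. There we split $TX=\mathcal H\oplus V_{\mathfrak g}\oplus JV_{\mathfrak g}$, with $\mathcal H$ orthogonal to the other summands.

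Give the coordinates normal to $\mu^{-1}(0)$ the scale $t^{-1}$, and the fermions in $\mathcal H$ the scale $t^{-1/4}$. Give $A$ and all other fermions the scale $t^{-1/2}$. The powers of $t$ cancel, and the integrand has a Gaussian majorant.

In the limit, the normal coordinates give $(2\pi)^{d/2}(\det\Gamma)^{-1/2}$ and the Yukawa terms give $(\det\Gamma)^2$. The $A$ integral gives $(2\pi)^{2d}(\det\Gamma)^{-2}$ and leaves on $\mathcal H$ the exponent
$$\tfrac14g(\rho,\mathcal R(\psi,\psi)\rho)+\tfrac12\sum_a\big[k_a(\rho,\rho)k_a(\psi,\psi)-k_a(\rho,\psi)^2-k_a(J\rho,\psi)^2\big],$$
where $k_a(\rho,\psi)=g(\rho,\nabla_\psi V_a)$ in a $\Gamma$-orthonormal basis.

The first two terms in the bracket are O'Neill's correction for the submersion $\mu^{-1}(0)\to\mathcal M$. The third is Gauss's correction for $\mu^{-1}(0)\subset X$. The exponent is thus $\frac14g(\rho,\mathcal R^{\mathcal M}(\psi,\psi)\rho)$, and we are left with the Gauss–Bonnet integral of $\mathcal M$. This is its orbifold Euler characteristic [17], in which each stratum is weighted by the inverse order of its stabilizer.

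**Corollary 1.** *If $0$ is a regular value of $\mu$, then $Z_t=\chi(\mathcal M)+O(e^{-ct^2})$.*

The correction does occur. For $U(1)$ rotating $\mathbb{CP}^1$ with moment interval $[\mu_0,\mu_1]$, we get $Z=\gamma([\mu_0,\mu_1])$.

For singular quotients even $Z_\infty$ need not be topological. For $U(1)^2$ acting on $\mathbb C^2$ with $\mu(0)=0$, it is the angle between the two weights divided by $2\pi$.

### 5.2 The Yang–Mills Matrix Integrals

Let $X$ be a point and $G$ semisimple of adjoint type. The fermionic integral is $(-1)^d\det(\operatorname{ad}\mathbf A)$, and $d\equiv r$ modulo $2$. Thus $Z=(-1)^rI(\mathfrak g)$, where
$$I(\mathfrak g)=\frac{(2\pi)^{-3d/2}}{\operatorname{vol}G}\int_{\mathfrak g^4}dA\,\det(\operatorname{ad}\mathbf A)\,e^{-\frac14\sum_{m,m'}|[A_m,A_{m'}]|^2}$$
is the Yang–Mills integral in its usual normalization.

**Corollary 2.** *For every compact semisimple $\mathfrak g$,*
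$$I(\mathfrak g)=\frac1{|W|}\sum_{\text{bases }B\subset\Phi^+}\frac{\gamma(C_B)}{|\det B|}. \tag{5.1}$$
*Here $\gamma(C_B)$ is the normalized solid angle, and determinants are taken in the root lattice.*

For $A_1$ this gives $1/4$, as in [5]. For $A_2$, $B_2$ and $G_2$ the weighted angles add up to $240^\circ$, $405^\circ$ and $755^\circ$. We obtain $1/9$, $9/64$ and $151/864$, the values proposed in [8].

*Wall-crossing.* We now allow any $G$, with a linear target $E$ on which some central element has positive charges. The case $E=0$ is included. Averaging over all systems $\Pi$ of positive roots, define
$$j(v)=\frac1{|W|}\sum_\Pi\ \sum_{B\subset\mathrm{wt}(E)\sqcup\Pi}\frac{(-1)^{\#\text{roots in }B}}{|\det B|}\,1_{C_B}(v).$$
This function is locally constant off the walls, which are the hyperplanes spanned by weights and roots. The facet computation of Sect. 4.3 gives its jump at a generic point of $\xi^\perp$:
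$$j(v+0\xi)-j(v-0\xi)=\Big(\sum_{w(\xi)\ne0}\frac1{w(\xi)}\Big)\,j_{L',E^\xi}(v). \tag{5.2}$$

The roots have dropped out of the coefficient. Indeed, sum $\sum_{\alpha\in\Pi\setminus\xi^\perp}1/\alpha(\xi)$ over all $\Pi$ with given $\Pi\cap\xi^\perp$. By $W_L$-symmetry the result does not depend on $\Pi\cap\xi^\perp$. It is then zero, because the total over all $\Pi$ is odd under $\Pi\to-\Pi$.

For $E=0$ it follows that $j$ is constant. Hence $Z=j/|W|$, and $I(\mathfrak g)$ is rational.

For $\mathfrak{su}(N)$ take $v=(N-1,-1,\dots,-1)$. The bases are oriented spanning trees on $\{1,\dots,N\}$ and have determinant $\pm1$. We have $v\in C_B$ exactly when all edges point away from the vertex $1$. There are $(N-1)!$ orderings $\Pi$ that begin with $1$, and each admits $(N-1)!$ such trees. Therefore
$$j=(-1)^{N-1}\frac{(N-1)!}N,\qquad I(\mathfrak{su}(N))=\frac1{N^2}. \tag{5.3}$$

*The contour integral.* Let $\varphi\in\mathfrak t_{\mathbb C}$ have a small real part, positive on the weights of $E$. Put
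$$f=f_G\prod_w\Big(1+\frac1{w(\varphi)}\Big),\qquad f_G=\prod_{\text{roots}}\frac{\alpha(\varphi)}{1+\alpha(\varphi)}.$$
We use the classical identity $\sum_\Pi\prod_{\alpha\in\Pi}(1+1/\alpha)=|W|$. To verify it, multiply by $\prod_{\alpha>0}\alpha$, which gives an antisymmetric polynomial of the minimal degree $|\Phi^+|$. The identity implies
$$f_G=\frac1{|W|}\sum_\Pi\prod_{\alpha\in\Pi}\Big(1-\frac1{1+\alpha}\Big).$$

Now $1/w$ and $1/(1+\alpha)$ are the Laplace transforms of the measures $dt$ and $e^{-t}dt$ on the rays $tw$ and $t\alpha$. So $f$ is the Laplace transform of a measure $\hat f$, a sum of convolutions indexed by sublists of $\mathrm{wt}(E)\sqcup\Pi$. We take densities with $\Lambda$ of covolume one.

A sublist that does not span gives a measure supported on the walls. A spanning sublist with $k$ elements lies in an open half-space, so its density at $tv$ is $O(t^{k-r})$. Only bases survive as $t\to0$, and
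$$j(v)=\lim_{t\downarrow0}\hat f(tv). \tag{5.4}$$

**Corollary 3.** *For $G$ semisimple of adjoint type and every $v$ off the walls,*
$$I(\mathfrak g)=\frac{(-1)^r}{|W|}\lim_{t\downarrow0}\int_{\mathfrak t}\frac{d\varphi}{\operatorname{vol}T}\,e^{it\langle v,\varphi\rangle}\prod_{\alpha>0}\frac{\alpha(\varphi)^2}{1+\alpha(\varphi)^2},$$
*where the Fourier transform is taken as a distribution.*

This is the integral of Moore, Nekrasov and Shatashvili. The oscillating factor supplies the rule for closing the contours.

### 5.3 The Orthogonal and Symplectic Series

Let $G_N$ be one of $SO(2N+1)$, $Sp(N)$, $SO(2N)$, with weight lattice $\mathbb Z^N$. Write $j^B_N$, $j^C_N$, $j^D_N$ for the constants $j$, with $j_0=1$. Let $b(x)$, $c(x)$, $d(x)$ be the corresponding series $\sum_Nj_Nx^N/(2^NN!)$.

We let $G_N\times U(1)$ act with charge one on the vector representation. Its dimension is $2N+\delta$, where $\delta=1$ for the series $B$ and $\delta=0$ otherwise. The function $j(v,\zeta)$ of this model vanishes for $\zeta<0$. We compute it for $\zeta\gg|v|$ in two ways.

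*By crossing walls.* We first need $U(k)$ acting on $\mathbb C^k$. Its bases are forests with one marked vertex in each tree. By (5.3), the trees on a block $I$ contribute $(-1)^{|I|-1}(|I|-1)!$ if $\sum_{i\in I}v_i>0$, and zero otherwise. The Gaussian mean halves each block, so
$$\sum_k\frac{x^k}{k!}\int j_{U(k),\mathbb C^k}\,d\gamma=\exp\big(\tfrac12\log(1+x)\big)=\sqrt{1+x}=:\vartheta.$$

Now fix a generic $v$ and increase $\zeta$. The walls crossed have normals $\xi=(\xi_1,\dots,\xi_N,1)$ with $\xi_i\in\{0,\pm1\}$. Any other value of $|\xi_i|$ could be varied without changing the weights and roots that vanish on $\xi$, so these would not span $\xi^\perp$.

There are $2^k\binom Nk$ normals with $k$ nonzero $\xi_i$. For each, the coefficient in (5.2) is $2(N-k)+\delta+k/2$. The model on the wall is $U(k)\times G_{N-k}$ acting on $\mathbb C^k$. We average over $v$ and sum with weights $x^N/(2^NN!)$. For $y=b,c,d$ the result is
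$$\vartheta\,(2xy'+\delta y)+\tfrac12x\vartheta'y. \tag{5.5}$$

*By partial fractions.* Let $w$ run over the $G_N$-weights of the vector representation. Then
$$f=f_G+\sum_w\frac{R_wf_G}{\varphi_0+w},\qquad R_w=\prod_{w'\ne w}\Big(1+\frac1{w'-w}\Big).$$
Take $0<\operatorname{Re}\varphi_i<\operatorname{Re}\varphi_0$, all small. For $\zeta>0$, the term $w$ has density $\widehat{R_wf_G}(v-\zeta w)$. There are three cases.

1. For $w=-e_i$, the factor $R_w$ cancels the roots with positive $i$-th coordinate. What remains of $f_G$ is a function $f_-$ whose measure is supported in $v_i\le0$. For $Sp(N)$ the term vanishes at $v+\zeta e_i$. For orthogonal groups there is an extra factor $1+1/(2\varphi_i)$, which leaves half the transform of $f_-|_{\varphi_i=0}$. This restriction is zero for $SO(2N+1)$, and is $f_{SO(2N-1)}$ for $SO(2N)$.
2. For $w=e_i$, the measure is supported in $v_i\ge0$, so it vanishes at $v-\zeta e_i$.
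3. For $w=0$, which occurs only for $SO(2N+1)$, we have $R_0f_G=f_{SO(2N)}$.

By (5.4), the value of $j(v,\zeta)$ for $\zeta\gg|v|$ is $j^D_N$, $0$ and $\frac N2j^B_{N-1}$ for the series $B$, $C$ and $D$ respectively. So (5.5) equals $d$, $0$ and $xb/4$.

The equation for $C$ gives $c=\vartheta^{-1/4}$. Writing $b=c\tilde b$ and $d=c\tilde d$, the other two become
$$\vartheta\,(2x\tilde b'+\tilde b)=\tilde d,\qquad8\vartheta\,\tilde d'=\tilde b.$$
They determine both series from their constant terms. Substitution shows that the solution is $\tilde d=1/\tilde b=\sqrt{(1+\vartheta)/2}$.

Finally we pass to the adjoint groups. This multiplies the series $C$ and $D$ by $2$, the index of the root lattice in $\mathbb Z^N$. The series $D$ gains another factor $2$ because $|W|=2^{N-1}N!$. Replacing $x$ by $-x$ removes the sign $(-1)^N$.

**Corollary 4.** *The Yang–Mills integrals of the classical series are given by*
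$$\begin{aligned}
1+\sum_{N\ge1}I(B_N)\,x^N&=(1-x)^{-1/8}\Big(\frac{1+\sqrt{1-x}}2\Big)^{-1/2},\\
2+\sum_{N\ge1}I(C_N)\,x^N&=2\,(1-x)^{-1/8},\\
4+\sum_{N\ge2}I(D_N)\,x^N&=4\,(1-x)^{-1/8}\Big(\frac{1+\sqrt{1-x}}2\Big)^{1/2}.
\end{aligned}$$

The second line says that $I(C_N)=2^{1-3N}\prod_{k=0}^{N-1}(8k+1)/N!$. With $t=-\frac14\log(1-x)$, the first and third lines are $e^t/\sqrt{\cosh t}$ and $4\sqrt{\cosh t}$. Expanded in Stirling numbers, these are the formulas conjectured in [9]. They also account for the function $\sqrt{\cos x}$ observed there.
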